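\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Extremal quasimodular forms for almost all weights]{A finite criterion for the existence of extremal quasimodular forms of arbitrary depth in almost all weights}
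\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaneko and Koike asked whether a normalized extremal quasimodular form exists, and is unique, in every admissible weight and depth. We prove that, in every depth $r$, the answers in small weights control the answers in almost all weights. If the maximal vanishing order has the expected value in a single weight $w\ge 2r-8$, then it has the expected value in almost all weights of a residue class. By using a $p$-adic Frobenius map, we also show that the non-vanishing of two Wronskian determinants allows the modulus of this class to be taken to divide $24$. Existence and uniqueness in almost all weights then follow from a computation in at most twelve weights. We carry out such a computation in depths $9$ and $11$, and we obtain a positive proportion of weights in every depth up to $14$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

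Let $E_k$ be the Eisenstein series of weight $k$ on $SL_2(\Z)$ with constant term $1$, and let $M_k$ be the space of modular forms of weight $k$. The quasimodular forms of even weight $w$ and depth at most $r$ form the space
\[
QM_w^{(r)}=M_w\oplus E_2M_{w-2}\oplus\dots\oplus E_2^rM_{w-2r}.
\]
We write $\nu(f)$ for the order of $f$ in $q=e^{2\pi i\tau}$, and $\nu_{\max}(r,w)$ for the largest order of a nonzero element of $QM_w^{(r)}$.

\begin{definition}[Kaneko--Koike \cite{KK}]
A quasimodular form $f$ of weight $w$ and depth exactly $r$ is \emph{extremal} if $\nu(f)=\dim QM_w^{(r)}-1$. It is \emph{normalized} if its leading coefficient is $1$, and it is then denoted by $G_w^{(r)}$.
\end{definition}

Kaneko and Koike asked whether $G_w^{(r)}$ exists and is unique whenever $M_{w-2r}\ne0$. Their question is governed by the \emph{excess}
\[
e_r(w)=\nu_{\max}(r,w)-\dim QM_w^{(r)}+1\ \ge 0 .
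\]
The equality $e_r(w)=0$ says that the first $\dim QM_w^{(r)}$ Fourier coefficients of a form can be prescribed freely and determine the form. Pellarin \cite[Lem.~2.1, Thm.~2.3]{Pe} proved that $e_r(w)=0$ for $r\le4$, and that in general
\begin{equation}\label{eq:Pellarin}
e_r(w)\le (r+3)(r+4)/6 .
\end{equation}
Applied in depth $r-1$, this bound gives $\nu_{\max}(r-1,w)<\dim QM_w^{(r)}-1$ for large $w$. Hence, for $w$ large in terms of $r$, the equality $e_r(w)=0$ implies that $G_w^{(r)}$ exists and is unique.

Much is known for $r\le4$. Grabner \cite{Gr} found recursions and differential equations for these forms, and Kaminaka--Kato \cite{KaKa} and Nakaya \cite{Na} determined those with integral Fourier coefficients. Nakaya \cite[\S6]{Na} points out that for $r\ge5$ even existence is open, and that the differential equations appear to follow no simple pattern in $w$. The recent account \cite[\S3.2]{Lee} also records existence only for $r\le4$.

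Our main theorem applies to every depth. From now on we fix $r\ge5$ and put $n=r+1$ and $D=q\frac{d}{dq}$. The Serre derivative
\[
\partial f=Df-\frac{w-r}{12}E_2f\qquad (f\in QM_w^{(r)})
\]
maps $QM_w^{(r)}$ to $QM_{w+2}^{(r)}$. ``Almost all'' will mean all outside a set of Banach density zero.

\begin{definition}\label{def:Lef}
Let $d$ be a positive integer such that $\kappa=12d/n$ is an integer. We call $d$ a \emph{Lefschetz order} in depth $r$ if there are integers $0\le \ell_a\le4$ with $\sum_a(\ell_a+1)=n$, and forms
\[
f_a\in QM^{(r)}_{r+\kappa-\ell_a}\cap q^d\,\Q[\![q]\!],
\]
such that the $n$ forms $\partial^if_a$ $(0\le i\le \ell_a)$ are linearly independent over $\C[E_4,E_6]$.
\end{definition}

The last condition is the non-vanishing of an $n\times n$ determinant of Wronskian type. Remark \ref{rem:count} gives the natural choice of the $\ell_a$.

\begin{theorem}\label{thm:main}
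Let $r\ge5$.
\begin{enumerate}
\item There is a periodic function $\bar e_r$ on the even integers such that $e_r(w)\ge\bar e_r(w)$ for every even $w\ge2r-8$, with equality for almost all $w$.
\item If $d$ is a Lefschetz order in depth $r$, then $24d/(r+1)$ is a period of $\bar e_r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $r\ge5$.
\begin{enumerate}
\item If $e_r(w)=0$ for one even $w\ge2r-8$, then $G_w^{(r)}$ exists and is unique for a positive proportion of the weights.
\item Let $N$ be the greatest common divisor of the numbers $24d/(r+1)$, where $d$ runs through a nonempty set of Lefschetz orders. If $e_r(w)=0$ for $N/2$ consecutive even weights $w\ge2r-8$, then $G_w^{(r)}$ exists and is unique for almost all even $w$.
\end{enumerate}
\end{corollary}

If two consecutive multiples of $n/\gcd(n,12)$ are Lefschetz orders, then $N=24/\gcd(n,12)$. Thus two Wronskians and at most twelve weights suffice, however large the depth is. The following cases are small enough to be computed by hand.

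\begin{theorem}\label{thm:examples}
For $r=9$ and $r=11$, the form $G_w^{(r)}$ exists and is unique for almost all even $w$. For every $r\le14$, it exists and is unique for a positive proportion of the weights.
\end{theorem}

These results fall short of the full Kaneko--Koike question in two respects. We do not prove that the finite computation succeeds in every depth, and we do not exclude an exceptional set of weights of density zero.

The proof starts from Nakaya's remark \cite[\S6]{Na} that extremal forms of any depth are remainders in a Hermite--Pad\'e problem. Such problems are known to correspond to Schlesinger transformations of linear differential equations; see Mano--Tsuda \cite{MT}. In our case, raising the vanishing order from $d$ to $d+1$ is an invertible algebraic operation on a bounded family of connections. A weak form of the dynamical Mordell--Lang conjecture \cite{BGT} then gives a period, but no bound for it. The key idea for bounding it is that there is a second operation, $d\mapsto pd$, given by the crystalline Frobenius. At a Lefschetz order, this operation is a $p$-adic contraction whose multipliers are powers of $p$. Such a map cannot permute analytic branches through its fixed point nontrivially, and this forces the period to be small.

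Section \ref{sec:bundle} translates the problem into the language of connections. Section \ref{sec:top} treats the operation $d\mapsto d+1$, and Section \ref{sec:frob} treats $d\mapsto pd$. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and Theorem \ref{thm:examples} in Section \ref{sec:examples}. Section \ref{sec:further} contains two open questions, and the Appendix lists the matrices used in Section \ref{sec:examples}.

\section{Forms with prescribed vanishing as sections of a vector bundle}\label{sec:bundle}

Let $\cX$ be the compactified moduli stack of elliptic curves over $\Z[1/6]$. It is the weighted projective line with coordinates $E_4,E_6$. We write $\infty$ for its cusp and $\omega$ for the Hodge bundle. The sections of $\omega^k$ are the modular forms of weight $k$, and
\begin{equation}\label{eq:H1}
\Omega^1_{\cX}(\log\infty)\simeq\omega^2,\qquad H^1(\cX,\omega^k)=0\quad(k\ge-9).
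\end{equation}
By a \emph{connection} we mean a vector bundle on $\cX$ with a connection having at most a logarithmic pole at $\infty$. The operator $D-\frac{k}{12}E_2$ makes $\omega^k$ a connection. It is the only such structure on $\omega^k$, because $M_2=0$.

For a connection $\cE$ over a field, the graded module $\bigoplus_kH^0(\cE\otimes\omega^k)$ is free over the ring of modular forms (see \cite{CF}). We call the members of a homogeneous basis the \emph{generators} of $\cE$. If they have degrees $k_i$, then $\cE\simeq\bigoplus\omega^{-k_i}$ as a bundle, and we put $\deg\cE=-\sum k_i$. The connection amounts to an operator $\partial$ of degree $2$ on this module which satisfies the Leibniz rule. It is therefore given by a matrix of modular forms of weights $k_j-k_i+2$.

Let $\cH$ be the first de Rham cohomology of the universal elliptic curve, with the Gauss--Manin connection, canonically extended to the cusp. On the Tate curve it has a basis $\alpha,\beta$, where $\alpha$ is the canonical differential and
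\[
\nabla_D\alpha=\beta,\qquad \nabla_D\beta=0
\]
(see \cite[App.~1]{Katz}). The generators of $\cH$ are $\alpha$ and $\partial\alpha=\beta+\frac1{12}E_2\alpha$, of degrees $-1$ and $1$. Taking the coefficient of $\alpha^r$ therefore identifies $H^0(\Sym^r\cH\otimes\omega^{w-r})$ with $QM_w^{(r)}$, compatibly with $\partial$.

For $d\ge0$, let $\cV_d\subset\Sym^r\cH$ be the connection which agrees with $\Sym^r\cH$ away from the cusp and has the local basis
\begin{equation}\label{eq:basis}
q^d\alpha^r,\ \alpha^{r-1}\beta,\ \dots,\ \beta^r
\end{equation}
at the cusp. Its residue has the eigenvalues $d,0,\dots,0$. We have $\deg\cV_d=-12d$ and
\begin{equation}\label{eq:sections}
H^0(\cV_d\otimes\omega^{w-r})=\{f\in QM_w^{(r)}:\nu(f)\ge d\}.
\end{equation}

The next lemma is the usual no-gap argument for vector-valued modular forms (cf.\ \cite{FM}).

\begin{lemma}\label{lem:gap}
The degrees of any two generators of $\cV_d$ differ by at most $2r$.
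\end{lemma}

\begin{proof}
Let $k_1\le\dots\le k_n$ be the degrees. If $k_{i+1}>k_i+2$, then the first $i$ generators span a proper subbundle stable under $\partial$. This is impossible, since the monodromy representation of $\Sym^r\cH$ is irreducible.
\end{proof}

Let $\chi$ be the function on the even integers with $\chi(k+12)=\chi(k)+1$ and $\chi(k)=\dim M_k$ for $k\ge-8$. Put $m(w)=\sum_{i=0}^r\chi(w-2i)$. Then
\[
m(w)=\dim QM_w^{(r)}\quad(w\ge2r-8),\qquad m(w+12)=m(w)+n .
\]

\begin{lemma}\label{lem:dim}
If $d$ and $\kappa=12d/n$ are integers, then $m(w+2\kappa)=m(w)+2d$.
\end{lemma}

\begin{proof}
The function $\chi(k)-k/12$ is the sum of a function of period $4$ and a function of period $6$. The same is therefore true of $m(w)-nw/12$. There the first summand is constant if $2\mid n$, and the second is constant if $3\mid n$. If $2\nmid n$ then $4\mid\kappa$, and if $3\nmid n$ then $3\mid\kappa$. In all cases $2\kappa$ is a period.
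\end{proof}

\begin{remark}\label{rem:count}
Let $r\ge9$, and suppose that $\kappa=12d/n$ is an integer with $\kappa\ge r-4$. Put $c=r+\kappa$ and $h(w)=m(w)-d$. For $w\ge c-4$, the space \eqref{eq:sections} has dimension at least $h(w)$. For each $0\le\ell\le4$ with $\ell\equiv c\pmod2$, take
\[
h(c-\ell)-h(c-\ell-2)-h(c-\ell-4)
\]
forms of weight $c-\ell$, where terms with argument below $c-4$ are omitted. We have
\[
h(2c-10-w)=-h(w),\qquad h(w+8)+h(w+6)-h(w+2)-h(w)=n,
\]
and $|h(w+2)-h(w)-n/6|\le7/6$. These relations show that the above numbers are nonnegative and that $\sum(\ell_a+1)=n$. So the only condition in Definition \ref{def:Lef} which needs a computation is the linear independence.
\end{remark}

\section{A Noetherian topology on the set of vanishing orders}\label{sec:top}

In this section we work over $\C$. Let $T$ be a variety, not necessarily irreducible. A \emph{family} over $T$ consists of a rank $n$ bundle $\cE$ on $\cX\times T$ with a relative logarithmic connection, together with a regular function $\lambda$ on $T$. We require the residue to have the characteristic polynomial
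\[
(X-\mu-\lambda)(X-\mu)^r
\]
for some function $\mu$, which is then determined by the trace.

Let $\cM$ be the set of families over a point, taken up to isomorphism and up to tensoring with powers of $\omega$. Every family gives a map $T(\C)\to\cM$. We call a subset of $\cM$ \emph{closed} if its preimage under every such map is Zariski closed. We give $\Z_{>0}$ the topology induced by $d\mapsto(\cV_d,d)$.

\begin{lemma}\label{lem:top}
The following claims hold.
\begin{enumerate}
\item The space $\Z_{>0}$ is Noetherian.
\item The map $d\mapsto d+1$ is a homeomorphism from $\Z_{>0}$ onto $\Z_{>1}$.
\item For $b\in\Z$, let $C_b$ be the set of $d>0$ for which there is an integer $k$ with $nk-12d=b$ and $H^0(\cV_d\otimes\omega^k)\ne0$. Then $C_b$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:gap}, a suitable twist of $\cV_d$ has its generators in degrees between $0$ and $2r$. For each choice of these degrees, the connection matrices form a finite-dimensional space. Hence a single family over a variety $T$ contains twists of all the $(\cV_d,d)$. A descending chain of closed subsets of $\cM$ becomes stationary on $T$, and therefore on $\Z_{>0}$.

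(2) Over the open set $\lambda\ne0$, the fibre of a family at the cusp splits as $L\oplus K$. Here $L$ is the eigenline for $\mu+\lambda$ and $K$ is the generalized eigenspace for $\mu$. The two modifications
\[
\bigl(\ker(\cE\to L),\ \lambda+1\bigr),\qquad \bigl(\ker(\cE\to K)\otimes\mathcal O(\infty),\ \lambda-1\bigr)
\]
are again families, and their formation commutes with base change. They therefore define continuous maps from the open subset $\lambda\ne0$ of $\cM$ to $\cM$. For $\cV_d$ with $d>0$, the line $L$ is spanned by the first vector in \eqref{eq:basis}, and $K$ by the others. So the two modifications of $\cV_d$ are $\cV_{d+1}$ and $\cV_{d-1}$.

(3) The degree is locally constant in a family, and $\dim H^0$ is upper semicontinuous. Hence the classes in $\cM$ which have a representative of degree $b$ with a nonzero section form a closed set.
\end{proof}

We use the following theorem of Bell, Ghioca and Tucker \cite[Thm.~1.4]{BGT}, who also describe closely related results of Favre, Gignac and Petsche. \emph{If $\phi$ is a continuous self-map of a Noetherian space, $x$ is a point and $Y$ is a closed subset, then $\{i\ge0:\phi^i(x)\in Y\}$ is the union of finitely many arithmetic progressions and a set of Banach density zero.}

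In our situation the map is invertible, and this lets us extend the progressions backwards. By a \emph{class} we mean the set of all positive integers in a residue class.

\begin{proposition}\label{prop:core}
Every closed set $C\subset\Z_{>0}$ contains a finite union of classes $C^\circ$ such that $C\setminus C^\circ$ has Banach density zero. The set $C^\circ$ is unique and closed.
\end{proposition}

\begin{proof}
Suppose that $C$ contains an infinite progression $\{a+iN:i\ge0\}$. The closures of its tails form a descending chain, which stabilizes at a closed set $Z\subset C$. The continuous map $d\mapsto d-N$ on $\Z_{>N}$ sends each tail onto the preceding one. It therefore sends $Z\cap\Z_{>N}$ into $Z$, so $Z$ contains the whole class of $a$ modulo $N$. Together with the theorem just quoted, this proves the existence of $C^\circ$.

A periodic set of density zero is empty, so $C^\circ$ is unique. For the same reason, if $N$ is a period of $C^\circ$, then $C^\circ=\bigcap_{i\ge0}\{d>0:d+iN\in C\}$. This set is closed.
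\end{proof}

\section{The Frobenius map at a Lefschetz order}\label{sec:frob}

Throughout this section $d$ is a Lefschetz order, with $\kappa$, $\ell_a$ and $f_a$ as in Definition \ref{def:Lef}. Our goal is to show that $2d$ is a period of $C^\circ$ for every closed set $C$.

\subsection{A normal form}
Put $\cP=\bigoplus_a\Sym^{\ell_a}\cH$, and denote its connection by $\nabla_0$. Let $W$ be the graded $\Q$-vector space spanned by the generators $\alpha^{\ell_a-i}(\partial\alpha)^i$ of the summands. Their degrees $2i-\ell_a$ lie in $[-4,4]$ and all have the same parity. Reducing $\partial$ modulo $(E_4,E_6)$ gives an endomorphism $\theta$ of $W$ of degree $2$. It is the raising operator of an $\mathfrak{sl}_2$-triple whose weights are the degrees.

Let $\fg_k\subset\End W$ be the part of degree $k$, and put $E_0=1$ and $J=\{0,2,3,4,5\}$. There are no cusp forms of weight at most $10$, so
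\[
\cG:=H^0(\End\cP)=\bigoplus_{j\in J}E_{2j}\,\fg_{-2j},\qquad
\cA:=H^0(\End\cP\otimes\omega^2)=\bigoplus_{j\in J}E_{2j}\,\fg_{2-2j}.
\]
Let $\cB\subset\cA$ be the sum of the terms with $j\ne0$. For $B\in\cB$, we write $\cP_B$ for the bundle $\cP$ with the connection $\nabla_0+B$. As in Drinfeld--Sokolov reduction \cite{DS}, we choose a complement $\Sigma_j$ of $[\theta,\fg_{-2j}]$ in $\fg_{2-2j}$ and put $\cS=\bigoplus_{j\in J}E_{2j}\Sigma_j$. The theory of $\mathfrak{sl}_2$ gives $\Sigma_0=0$, so $\cS\subset\cB$.

We identify the fibre of $\cP$ at the cusp with $W$ by sending its \emph{canonical basis} $\alpha^{\ell_a-i}\beta^i$ to the generators $\alpha^{\ell_a-i}(\partial\alpha)^i$. The residue of $\nabla_0$ then becomes $\theta$. We write $B(\infty)\in\End W$ for the value of $B$ at the cusp.

\begin{lemma}\label{lem:normal}
The following claims hold over $\Q$.
\begin{enumerate}
\item $\cV_d\otimes\omega^\kappa\simeq\cP_{B_0}$ for some $B_0\in\cB$.
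\item $\cA=\cS+\partial\cG$.
\item The map $\rho:\cS\to\End W/[\theta,\End W]$, $B\mapsto B(\infty)$, is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View the forms $\partial^if_a$ as elements of the graded module of $\cV_d\otimes\omega^\kappa$. Their degrees $2i-\ell_a$ have sum $0$, and $\deg(\cV_d\otimes\omega^\kappa)=0$. Their determinant with respect to a set of generators is thus a nonzero modular form of weight $0$. So they are generators themselves.

It follows that, modulo $(E_4,E_6)$, the operator $\partial^k$ is a bijection from degree $-k$ to degree $k$ for every $k\ge0$. By the Lefschetz decomposition, this quotient is isomorphic to $(W,\theta)$. Lift the isomorphism to the free modules. The two connections then differ by an element of $\cA$ which vanishes modulo $(E_4,E_6)$.

(2) For $X\in\fg_{-2j}$, the element $\partial(E_{2j}X)$ equals $E_{2j}[\theta,X]$ plus terms with larger $j$. The claim follows by descending induction on $j$.

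(3) Let $B\in\cS$ be nonzero, and let $E_{2j}X$ be its nonzero term with the smallest $j$. At the cusp, each generator differs from the corresponding canonical basis vector by vectors of lower degree. Hence the component of $B(\infty)$ in $\fg_{2-2j}$ is $X$, which does not lie in $[\theta,\fg_{-2j}]$.
\end{proof}

\subsection{Frobenius pull-back}
We recall the standard construction of \cite[Ch.~II]{Fa}; see also \cite[\S2]{LSZ}. Let $p\ge11$, and let $S$ be $\Z_p$ or a ring of restricted power series over $\Z_p$. Let $\cE$ be a connection, relative to $S$, on the $p$-adic completion of $\cX_S$.

Take an \'etale chart of $\cX$ with a coordinate $x$ such that $dx/x$ generates $\Omega^1(\log\infty)$. On its completion, choose a lift $\sigma$ of Frobenius with $\sigma(x)\in x^p(1+p\,\mathcal O)$, and extend it $S$-linearly. Two such lifts satisfy $\sigma(x)=\sigma'(x)\exp(py)$ for an integral function $y$. The Taylor formula
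\begin{equation}\label{eq:Taylor}
\sigma^*e\longmapsto\sum_{i\ge0}\frac{y^i}{i!}\,\sigma'^*\bigl((p\nabla_{x\,d/dx})^ie\bigr)
\end{equation}
gives a canonical horizontal isomorphism $\sigma^*\cE\simeq\sigma'^*\cE$. These isomorphisms glue the local pull-backs to a connection $F^*\cE$. The functor $F^*$ is linear, and it commutes with tensor products and with specializations $S\to\Z_p$. At the cusp it may be computed with the lift $q\mapsto q^p$.

The crystalline Frobenius is a horizontal isomorphism $\varphi:F^*\cH[1/p]\to\cH[1/p]$. For the lift $q\mapsto q^p$, it is given by
\begin{equation}\label{eq:Tate}
\varphi(\sigma^*\alpha)=p\alpha,\qquad\varphi(\sigma^*\beta)=\beta
\end{equation}
(see \cite[App.~2]{Katz}). Moreover $F^*\omega\simeq\omega^p$. Indeed, the two bundles agree modulo $p$, they are therefore isomorphic by \eqref{eq:H1}, and the connection on $\omega^p$ is unique. From \eqref{eq:basis} and \eqref{eq:Tate} we obtain, for all $d'\ge0$ and $k\in\Z$,
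\begin{equation}\label{eq:FV}
F^*(\cV_{d'}\otimes\omega^k)[1/p]\simeq(\cV_{pd'}\otimes\omega^{pk})[1/p].
\end{equation}

We now fix a basis of $\cB$ containing a basis of $\cS$. We take $p$ so large that $B_0$ is $p$-integral and that this basis, the inclusion $\cB\subset\cA$ and Lemma \ref{lem:normal} (2) are valid over $\Z_p$.

\begin{proposition}\label{prop:Phi}
There is a map $\Phi:\cB(\Z_p)\to\cS(\Z_p)$ with the following properties.
\begin{enumerate}
\item It is given by restricted power series with coefficients in $p\Z_p$ and without constant terms.
\item For every $k\ge0$, we have $\cP_{\Phi^k(B_0)}\simeq\cV_{p^kd}\otimes\omega^{p^k\kappa}$ over $\Q_p$.
\item The eigenvalues of the linear part of $\Phi|_{\cS}$ are integral powers of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be the ring of restricted power series in the coordinates of $\cB$, and let $B$ be the universal element. Let $I\subset S$ be the ideal of series which are divisible by $p$ and vanish at $B=0$.

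\emph{Step 1: an integral model.} We rescale by the Hodge filtration, as in \cite{Fa,LSZ}. Let $\widetilde\cP\subset\cP[1/p]$ be the lattice obtained by multiplying each generator of degree $k$ by $p^{\lfloor k/2\rfloor}$. Put $\nabla=\nabla_0+B$. With respect to the rescaled generators, the matrix of $p\nabla$ is obtained from that of $\nabla$ by multiplying the term in $E_{2j}\fg_{2-2j}$ by $p^j$. Hence $p\nabla$ preserves $\widetilde\cP$, and modulo $p$ it is the linear map $\theta$.

Since $\theta^5=0$, the $i$-th term of \eqref{eq:Taylor} has valuation at least $\lfloor i/5\rfloor-\mathrm{ord}_p(i!)$ on $\widetilde\cP$. As $p\ge11$, this number is $0$ for $i\le4$, is positive for $i\ge5$, and tends to infinity. So the lattices $\sigma^*\widetilde\cP$ glue to a bundle $\cE_B\subset F^*\cP_B[1/p]$. It is stable under the connection, because $\sigma^*(dx/x)$ is divisible by $p$. Modulo $p$, both its gluing maps and its connection depend only on $\theta$. Thus $\cE_B$ and $\cE_0$ coincide as connections modulo $p$.

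\emph{Step 2: the case $B=0$.} On each summand of $\cP$, multiply $\Sym^{\ell_a}\varphi$ by a suitable power of $p$. By \eqref{eq:Tate}, we obtain a horizontal isomorphism $g_0:\cE_0[1/p]\to\cP[1/p]$ which carries the rescaled canonical basis at the cusp to the canonical basis. By the $q$-expansion principle, $g_0$ and its inverse are integral. So $g_0$ is an isomorphism $\cE_0\simeq\cP$.

\emph{Step 3: definition of $\Phi$.} The generators of $\cP$ have degrees in $[-4,4]$, so $H^1(\End\cP)=0$ by \eqref{eq:H1}. The reduction of $g_0$ modulo $p$ therefore lifts, one power of $p$ at a time, to an isomorphism of bundles $g:\cE_B\to\cP$ over $S$. After composing with an automorphism of $\cP$ which is independent of $B$ and trivial modulo $p$, we may assume that $g=g_0$ at $B=0$. Then $g$ carries the connection of $\cE_B$ to $\nabla_0+B'$ with $B'\in I\cA$.

For $X\in I^i\cG$, conjugation by $1+X$ changes $B'$ by $\partial X$ modulo $I^{i+1}$. By Lemma \ref{lem:normal} (2) and successive approximation, we may therefore assume that $B'\in I\cS$. We put $\Phi(B)=B'$, which proves (1).

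By construction, $F^*\cP_B[1/p]\simeq\cP_{\Phi(B)}[1/p]$ for every $B\in\cB(\Z_p)$. Claim (2) follows by induction from \eqref{eq:FV}. The resulting isomorphisms are algebraic, because $\cX$ is proper.

\emph{Step 4: the linear part.} Let $\Lambda$ be the operator on $\End W$ which acts on $\fg_{2-2j}$ by $p^j$ for each $j\in\Z$. It preserves $[\theta,\End W]$. In the rescaled canonical basis, the residue of $\cE_B$ is $\theta+\Lambda(B(\infty))$. Hence
\[
\theta+\Phi(B)(\infty)=g(\infty)\bigl(\theta+\Lambda(B(\infty))\bigr)g(\infty)^{-1},
\]
where $g(\infty)=1$ at $B=0$. Let $\Phi_1$ be the linear part of $\Phi|_{\cS}$. Comparing the terms of first order in $B$ gives $\rho\circ\Phi_1=\Lambda\circ\rho$. Since $\rho$ is injective, every eigenvalue of $\Phi_1$ is an eigenvalue of $\Lambda$. This proves (3).
\end{proof}

\subsection{The period}
For $k\ge1$, put $b_k=(\Phi^k(B_0),p^kd)\in\cS(\Z_p)\times\Z_p$. These points form an orbit of the map $\Psi(B,\lambda)=(\Phi(B),p\lambda)$, and they tend to $0$.

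\begin{lemma}\label{lem:branches}
Let $L$ be a positive integer, and let $G$ be a polynomial function on $\cS\times\mathbb A^1$ over $\Q_p$. If $G(b_k)=0$ for all large $k\equiv0\pmod L$, then $G(b_k)=0$ for all large $k\equiv1\pmod L$.
\end{lemma}

\begin{proof}
Let $R$ be the Tate algebra over $\Q_p$ in the coordinates of $\cS\times\mathbb A^1$, and let $\mathfrak m$ be the ideal of the origin. Let $\mathfrak a\subset R$ be the ideal of functions vanishing at $b_k$ for all large $k\equiv0\pmod L$. It contains $G$ and is stable under $(\Psi^*)^L$.

On the finite-dimensional space $R/\mathfrak m^i$, the eigenvalues of $\Psi^*$ are integral powers of $p$. They are nonzero, and distinct eigenvalues have distinct $L$-th powers. So $\Psi^*$ is a polynomial in $(\Psi^*)^L$ on this space. It follows that $\Psi^*G\in\mathfrak a+\mathfrak m^i$ for every $i$.

By Krull's intersection theorem, $(1+U)\Psi^*G\in\mathfrak a$ for some $U\in\mathfrak m$. Since $U(b_k)\to0$, we conclude that $\Psi^*G\in\mathfrak a$, which is the assertion.
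\end{proof}

\begin{proposition}\label{prop:period}
For every closed set $C\subset\Z_{>0}$, the number $2d$ is a period of $C^\circ$.
\end{proposition}

\begin{proof}
Let $N$ be a period of $C^\circ$. By Dirichlet's theorem we can choose the large prime $p$ with $p\equiv-1\pmod N$. We also fix an embedding $\Q_p\subset\C$.

Let $a\ge0$ satisfy $a+d\in C^\circ$. The set $Y=\{d'>0:a+d'\in C^\circ\}$ is closed by Proposition \ref{prop:core} and Lemma \ref{lem:top}. The pairs $(\cP_B,\lambda)$ whose residue has the required characteristic polynomial form a family over a closed subvariety of $\cS\times\mathbb A^1$. By Proposition \ref{prop:Phi} (2), there are therefore polynomials $G_1,\dots,G_t$ such that
\[
p^kd\in Y\iff G_1(b_k)=\dots=G_t(b_k)=0 .
\]
Expanding their coefficients in a basis of $\C$ over $\Q_p$, we may assume that they are defined over $\Q_p$.

For even $k$ we have $p^kd\equiv d\pmod N$, so $p^kd\in Y$. Lemma \ref{lem:branches} with $L=2$ shows that $p^kd\in Y$ for large odd $k$ as well. Hence $C^\circ$ contains the class of $a-d$ modulo $N$. The image of $C^\circ$ in the finite group $\Z/N\Z$ is thus stable under subtraction of $2d$, and so it is invariant under translation by $2d$.
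\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w\ge2r-8$ be even and let $j\ge0$. Put $b(w,j)=n(w-r)-12(m(w)+j)$. We have $m(w)>0$, and \eqref{eq:sections} gives
\[
e_r(w)>j\iff m(w)+j\in C_{b(w,j)} .
\]
The number $b(w,j)$ has period $12$ in $w$. By \eqref{eq:Pellarin}, only finitely many $j$ have to be considered, so only finitely many sets $C_b$ occur. Let $N$ be a multiple of $n$ which is a common period of the corresponding sets $C_b^\circ$.

Let $w\ge2r-8$ run through a residue class modulo $12N/n$. Then $b(w,j)$ is constant, and $m(w)+j$ runs through a progression of difference $N$. By Proposition \ref{prop:core}, the inequality $e_r(w)>j$ holds either for all these $w$ or only on a set of Banach density zero. Define $\bar e_r$ on the residue class to be the minimum of $e_r(w)$ over these $w$. Then (1) holds, and
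\begin{equation}\label{eq:ebar}
\bar e_r(w)>j\iff m(w)+j\in C^\circ_{b(w,j)} .
\end{equation}

Now let $d$ be a Lefschetz order and $\kappa=12d/n$. By Lemma \ref{lem:dim}, replacing $w$ by $w+2\kappa$ increases $m(w)$ by $2d$ and does not change $b(w,j)$. Proposition \ref{prop:period} and \eqref{eq:ebar} give $\bar e_r(w+2\kappa)=\bar e_r(w)$, which is (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $e_r(w)=0$ and $w\ge2r-8$, then $\bar e_r(w)=0$. In case (1), the function $\bar e_r$ therefore vanishes on a residue class. In case (2), it has the even period $N$ and vanishes identically. Both assertions now follow from the observation after \eqref{eq:Pellarin}.
\end{proof}

\section{The case of depths 9 and 11}\label{sec:examples}

All computations in this section are made modulo $23$. Put
\[
u=E_4/E_2^2,\qquad v=E_6/E_2^3,\qquad s=u-1=288q+\cdots,\qquad z=v-1+\tfrac32s .
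\]
Since $288$ is prime to $23$, we may use $s$ instead of $q$ as the local parameter. Ramanujan's differential equations become
\[
(24s+4s^2-8z)\frac{dz}{ds}=6sz-15s^2,\qquad z=O(s^2),
\]
and they give
\[
z\equiv4s^2+6s^3+s^4-7s^5-5s^6-4s^7-6s^8-6s^9+2s^{10}-8s^{11}+s^{13}+O(s^{14}).
\]

\begin{lemma}\label{lem:small}
We have $e_r(w)=0$ for even $w$ with $10\le w\le20$ and $r\ge w/2$. We also have $e_9(20)=0$.
\end{lemma}

\begin{proof}
For $r\ge w/2$, the space $E_2^{-w/2}QM_w^{(r)}$ has the basis $s^az^b$ with $2a+3b\le w/2$. We order it by $b$ and then by $a$. Let $\delta_w$ be the determinant of the square matrix whose rows are the initial Taylor coefficients in $s$ of these series. Its values are as follows.
\[
\begin{array}{c|cccccc}
w&10&12&14&16&18&20\\ \hline
\text{size}&5&7&8&10&12&14\\
\delta_w\bmod23&9&19&21&11&11&15
\end{array}
\]
This proves the first assertion.

The subspace $QM_{20}^{(9)}$ has dimension $13$. It is defined by the vanishing of the coefficient of $E_2^{10}$, which is the value of the polynomial at $(s,z)=(-1,-5/2)$. If the last column of the matrix for $w=20$ is replaced by the values of $s^az^b$ at this point, the determinant is $9$ modulo $23$. This proves the second assertion.
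\end{proof}

\begin{lemma}\label{lem:Lef}
The number $5$ is a Lefschetz order in depth $9$, and the numbers $7$ and $8$ are Lefschetz orders in depth $11$.
\end{lemma}

\begin{proof}
Consider the forms
\begin{align*}
g_1&=E_2^6\{-2+12u+10u^2+9u^3+(u-7)v\},\\
g_2&=E_2^6\{-3+2u-9u^2+4u^3+(3u+2)v+v^2\},\\
g_3&=E_2^7\{4+u-5u^2-9u^3+(u^2-2u-3)v-10v^2\},\\
g_4&=E_2^8\{7-3u+6u^2-4u^3+9u^4+(5u^2-10u-1)v-9v^2\},\\
g_5&=E_2^8\{5-u+10u^2+10u^3+(3u^2-5)v+(10-9u)v^2\}.
\end{align*}
Modulo $23$, they vanish to order at least $5,5,7,8,8$, respectively. Since $\delta_{10},\delta_{12},\delta_{14}$ are $23$-adic units, we can change each $g_i$ by $23$ times a $23$-integral polynomial in $E_2,E_4,E_6$ of the same weight so that this vanishing holds over $\Q$.

We choose the $f_a$ as in the table below, and compute the forms $(12\partial)^if_a$ from
\[
12\partial=rE_2-(E_2^2+E_4)\frac{\partial}{\partial E_2}-4E_6\frac{\partial}{\partial E_4}-6E_4^2\frac{\partial}{\partial E_6}.
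\]
It suffices to show that they are linearly independent polynomials in $E_2$ after the substitution $E_4=0$, $E_6=1$. A form of weight $w$ then involves only exponents congruent to $w/2$ modulo $3$. So the coefficient matrix splits into three blocks, for $w/2\equiv0,1,2\pmod3$. They are listed in the Appendix, and their determinants are as follows.
\[
\begin{array}{c|c|c|c}
(r,d)&(f_a)&(\ell_a)&\text{determinants}\bmod23\\ \hline
(9,5)&g_1,\ g_2,\ E_2g_1&3,3,1&9,\ 15,\ 2\\
(11,7)&g_3,\ g_4,\ g_5,\ E_2g_4&4,2,2,0&21,\ 5,\ 1\\
(11,8)&g_4,\ g_5,\ E_2g_4,\ E_2g_5&3,3,1,1&9,\ 15,\ 4
\end{array}
\]
None of them vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
We apply Corollary \ref{cor:main} with Lemmas \ref{lem:small} and \ref{lem:Lef}. For $r=9$ we have $N=12$, and $e_9(w)=0$ for $w=10,12,\dots,20$. For $r=11$ we have $N=\gcd(14,16)=2$, and $e_{11}(14)=0$. For the last assertion, we use $w=10$ when $5\le r\le9$ and $w=20$ when $10\le r\le14$. The case $r\le4$ is Pellarin's theorem.
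\end{proof}

\begin{remark}
Proposition \ref{prop:Phi} also gives explicit sequences of weights without exceptions, because the bundles $\cV_{p^kd}\otimes\omega^{p^k\kappa}$ are all isomorphic. For every sufficiently large prime $p$ and every $k\ge0$, we obtain $e_9(6p^k+4)=0$ and $e_{11}(8p^k+6)=0$.
\end{remark}

\section{Further directions}\label{sec:further}

By Corollary \ref{cor:main} (1), the equality $e_{w/2}(w)=0$ in maximal depth gives a positive proportion of weights in each depth $r$ with $w/2\le r\le w/2+4$. The maximal depth is therefore the natural case to study next, together with the following question.

\begin{question}
Is $d$ a Lefschetz order in depth $r$ whenever $12d/(r+1)$ is an integer not less than $r-4$?
\end{question}

The set of density zero in Theorem \ref{thm:main} enters only through \cite{BGT}. To show that it is finite would be a theorem of Skolem--Mahler--Lech type for the orbit $d\mapsto\cV_d$.

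\begin{question}
Does $e_r(w)=\bar e_r(w)$ hold for all but finitely many $w$?
\end{question}

\appendix
\section{The matrices in Lemma \ref{lem:Lef}}

In each block, the rows are ordered by increasing weight and then by the index $a$. The columns are ordered by decreasing powers of $E_2$. All entries are taken modulo $23$.

For $(r,d)=(9,5)$:
\[
\begin{pmatrix}0&-2&-7&0\\0&-3&2&1\\11&6&-3&-8\\5&-10&-3&-4\end{pmatrix},\
\begin{pmatrix}-6&2&-4\\-9&4&-3\\-2&-7&0\end{pmatrix},\
\begin{pmatrix}11&-2&11\\5&0&7\\-4&9&-4\end{pmatrix}.
\]

For $(r,d)=(11,7)$:
\[
\begin{pmatrix}2&7&2&-8\\-2&6&5&0\\-8&-3&-2&-10\\7&-1&-9&0\end{pmatrix},\
\begin{pmatrix}0&4&-3&-10\\4&-2&2&10\\-4&-8&3&-4\\7&4&-3&2\end{pmatrix},\
\begin{pmatrix}0&-7&-2&0\\0&7&-1&-9\\0&5&-5&10\\4&8&1&-5\end{pmatrix}.
\]

For $(r,d)=(11,8)$:
\[
\begin{pmatrix}-2&6&5&0\\-8&-3&-2&-10\\7&-1&-9&0\\5&-5&10&0\end{pmatrix},\
\begin{pmatrix}-4&-8&3&-4\\7&4&-3&2\\-9&7&-9&0\\10&2&11&-10\end{pmatrix},\
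\begin{pmatrix}0&7&-1&-9\\0&5&-5&10\\-4&-3&-6&11\\7&11&9&8\end{pmatrix}.
\]

\end{document}
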